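# A short proof of global well-posedness below the energy space for the mass-critical NLS on $\mathbb T$ and $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Pavlović, Staffilani and Tzirakis stated global well-posedness of the defocusing mass-critical Schrödinger equation in $H^s(\mathbb T)$ for $s>4/9$ and in $H^s(\mathbb T^2)$ for $s>2/3$. We give one short proof of both statements, for data of any size. On $\mathbb T$ it gives the larger range $s>2/5$. Apart from Bourgain's 1993 theory, the proof uses one integration by parts in time, one multilinear estimate at fixed time and, on $\mathbb T$, one virial identity.

## 1. Introduction

Let $d\in\{1,2\}$, $p=4/d$ and $n=p+2$. We consider

$$iu_t+\Delta u=F(u):=|u|^pu,\qquad u(0)=u_0\in H^s(\mathbb T^d). \tag{1}$$

The period can be changed by scaling. We take $\mathbb T=\mathbb R/2\pi\mathbb Z$, with Lebesgue measure normalized to have total mass one.

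**Theorem.** *Let $s_1=2/5$ and $s_2=2/3$. Then (1) is globally well-posed in $H^s(\mathbb T^d)$ for every $s>s_d$.*

*Moreover, put $\gamma_1=(10s-4)/3$ and $\gamma_2=3s-2$. If $s_d<s<1$, $0<\gamma<\gamma_d$ and $\|u_0\|_{H^s}\le A$, then*

$$\|u(t)\|_{H^s}\le C(s,\gamma,A)\,(1+|t|)^{s(1-s)/\gamma}. \tag{2}$$

This contains both main theorems of De Silva, Pavlović, Staffilani and Tzirakis [7], whose ranges are $s>4/9$ for $d=1$ and $s>2/3$ for $d=2$.

### Previous results

Bourgain [2] proved local well-posedness for $s>0$ and global well-posedness for $s\ge1$.

On $\mathbb T$, Bourgain [3] reached exponents slightly below $1/2$, and [7] stated the range $s>4/9$. Tzirakis later pointed out an issue with the resonant terms in that argument (see [15, §1]). Li, Wu and Xu [12] proved $s>2/5$. The best large-data range that I know is $s>1/3$, in a recent preprint of Dodson [8]. For small mass, Skouloudis and Yu [16] reach $s>0$, following Schippa [15] and McConnell [13].

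On $\mathbb T^2$, the range $s>2/3$ was announced in [3], proved in [7], and extended to closed surfaces by Hani [9]. Schippa [15] proved $s>3/5$. Herr and Kwak [10] obtained the full range $s>0$, using incidence geometry and concentration compactness.

### What is new

The contribution of this paper is the proof; the ranges of $s$ are known.

The large-data proofs in [7, 8, 9, 12, 15] follow the $I$-method. They rescale to a large torus, establish space-time bounds for a smoothed solution in $X^{s,b}$ or $U^p$, $V^p$ spaces, and use bilinear Strichartz estimates there. They then estimate an energy increment by a case analysis of frequencies. On $\mathbb T$ they also need a corrected energy and space-time estimates for ten-linear terms.

The argument below needs no rescaling, no bilinear Strichartz estimate and no local theory for a smoothed equation. It does not estimate any Strichartz or $X^{s,b}$ norm of the nonlinear solution. It rests on three observations.

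1. In the integration by parts in time we divide by $1+i\Omega$, where $\Omega$ is the resonance function. No resonant set has to be chosen, and all the resulting terms are controlled by a single form at fixed time.
2. For $s>s_d$ the nonlinearity $F(u)$ belongs to $L^2$. It can therefore be treated as one input of that form, and it is never expanded.
3. What remains is essentially the time integral of $\|v\|_\infty^p$, where $v$ is the low-frequency part of $u$. On $\mathbb T^2$ the trivial bound suffices. On $\mathbb T$ a virial identity gives the required improvement.

### Sources of the ideas

Almost conserved truncated energies come from Colliander, Keel, Staffilani, Takaoka and Tao [5]. Their normal form corrections, and symbol bounds related to Lemma 2, appear in [3, 6, 12]. For integration by parts combined with fixed-time estimates, see Babin–Ilyin–Titi [1] and Kishimoto [11].

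The virial identity is a periodic form of the interaction Morawetz identity of Planchon–Vega [14] and Colliander–Grillakis–Tzirakis [4]. Applying such an identity to a smoothed solution is a known device on $\mathbb R^d$ [4]. Dodson [8] uses a bilinear version on the torus to prove long-time Strichartz estimates.

### Quoted results

Besides the Sobolev inequalities, we use only the following facts from Bourgain [2]. They are also the starting point of [7].

**(F1)** If $\hat f$ is supported in $|k|\le M$, where $M\ge1$, then for every $\varepsilon>0$,
$$\|e^{it\Delta}f\|_{L^n(\mathbb T\times\mathbb T^d)}\le C_\varepsilon M^\varepsilon\|f\|_2 .$$

**(F2)** For $s>0$ and $R>0$ there is $\tau>0$ such that every datum with $\|u_0\|_{H^s}\le R$ has a solution in $C([-\tau,\tau];H^s)$. It is unique in Bourgain's solution class and depends continuously on $u_0$.

**(F3)** For $s\ge1$ these solutions are global, and smooth data give smooth solutions. They conserve $\|u\|_2$ and
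$$E(u)=\|\nabla u\|_2^2+\tfrac2n\|u\|_n^n .$$

As in [7], global well-posedness means that the existence, uniqueness and continuous dependence in (F2) hold on every bounded time interval.

## 2. Reduction to one frequency scale

By (F3) we may assume $s_d<s<1$. Fix $\gamma\in(0,\gamma_d)$ and $A,T\ge1$. Let $u$ be a smooth solution with $\|u_0\|_{H^s}\le A$. Implicit constants may depend on $d,s,\gamma,A$ and on auxiliary exponents $\varepsilon,\delta,\sigma$. They never depend on $u$, $T$ or a frequency scale. The letters $M,N$ denote elements of $\{1,2,4,\dots\}$.

Define
$$D_N(t)=\sum_{k\in\mathbb Z^d}\min(|k|,N)^2\,|\hat u(t,k)|^2 .$$
This is nondecreasing in $N$, and $D_N(0)\le A^2N^{2-2s}$. Call $N$ *good* if
$$D_N(t)\le 2A^2N^{2-2s}\quad\text{for all }t\in[0,T].$$

**Proposition.** *There is $C_0=C_0(d,s,\gamma,A)$ with the following property. If $N\ge2$ and every $M\ge 2N$ is good, then*

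$$D_N(t)\le D_N(0)+C_0\big(1+TN^{2-2s-\gamma}\big)\qquad(0\le t\le T). \tag{3}$$

**Proof of the Theorem, given the Proposition.** Choose a dyadic $N_0$ with $2\le N_0\lesssim T^{1/\gamma}$ and
$$C_0\big(N_0^{2s-2}+TN_0^{-\gamma}\big)\le A^2 .$$
All sufficiently large $N$ are good, because $D_N\le E(u_0)<\infty$ and $s<1$. By downward induction using (3), every $N\ge N_0$ is good and satisfies (3).

For $a\ge1$ we have $\sum_N N^{2s-2}\min(a,N)^2\sim a^{2s}$. Hence
$$\|u(t)\|_{H^s}^2\sim\|u_0\|_2^2+\sum_N N^{2s-2}D_N(t).$$
By (3), the terms with $N\ge N_0$ contribute $O(1)$. For $N<N_0$, conservation of mass and $D_N\le D_{N_0}$ give $D_N\lesssim\min(N,N_0^{1-s})^2$. These terms therefore contribute $O(N_0^{2s(1-s)})$. Thus
$$\sup_{[0,T]}\|u(t)\|_{H^s}\le R:=C\,T^{s(1-s)/\gamma}.$$

Now let $u_0$ be any datum with $\|u_0\|_{H^s}\le A$. Its Fourier truncations generate smooth solutions that stay in the $H^s$ ball of radius $R$ on $[0,T]$. Apply (F2) successively on intervals of length $\tau(s,R)$. On each interval the smooth solutions converge to the solution with datum $u_0$, so that solution also stays in the ball and can be continued. It therefore exists on $[0,T]$ and obeys the same bound.

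Uniqueness and continuous dependence follow from the same finite iteration of (F2). The symmetry $u(t)\mapsto\bar u(-t)$ handles negative times. ∎

## 3. Two lemmas about frequencies

Write $\langle k\rangle=1+|k|$, and let
$$\Gamma=\{(k_1,\dots,k_n)\in(\mathbb Z^d)^n:\ k_1-k_2+\dots-k_n=0\},$$
$$\Omega=|k_1|^2-|k_2|^2+\dots-|k_n|^2 .$$
The first lemma is a standard consequence of (F1).

**Lemma 1.** *For $\delta>0$ and nonnegative sequences $f_1,\dots,f_n$,*
$$\sum_\Gamma\frac{f_1(k_1)\cdots f_n(k_n)}{1+|\Omega|}\lesssim\|f_1\|_{\ell^2}\prod_{j=2}^n\|\langle k\rangle^\delta f_j\|_{\ell^2}.$$

*Proof.* Let $a_j\ge0$ be supported in $|k|\le10M$, and put $U_j=\sum_k a_j(k)e^{i(k\cdot x-|k|^2t)}$. For every integer $\omega$, Hölder's inequality and (F1) give
$$\sum_{\Gamma,\ \Omega=\omega}\ \prod_j a_j(k_j)=\int_{\mathbb T\times\mathbb T^d}e^{i\omega t}\,U_1\overline{U_2}\cdots U_{n-1}\overline{U_n}\lesssim M^{\delta/2}\prod_j\|a_j\|_{\ell^2}.$$

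Consider the part of $\Gamma$ where $M\le\max_{j\ge2}\langle k_j\rangle<2M$. There all $|k_j|\le10M$, so $|\Omega|\lesssim M^2$. Also $1\le M^{-\delta}\prod_{j\ge2}\langle k_j\rangle^\delta$. Summing over $\omega$, we find that this part contributes at most $CM^{-\delta/2}\log(2M)$ times the asserted right-hand side. Now sum over $M$. ∎

For the rest of the paper fix $N\ge2$, and set
$$K=N^{1-s},\qquad \eta=K/N=N^{-s},\qquad W(k)=1+\frac{\min(|k|,N)}{K},$$
$$b(k)=\max(|k|^2-N^2,0),\qquad \Omega_b=b(k_1)-b(k_2)+\dots-b(k_n).$$

**Lemma 2.** *At any point of $\Gamma$ where $\Omega_b\ne0$, at least two of the $|k_j|$ exceed $N/6$, and*
$$|\Omega_b|\lesssim|\Omega|+K^2\eta^{2/d}\prod_{j=1}^nW(k_j).$$

*Proof.* Let $\kappa_1\ge\dots\ge\kappa_n$ be the numbers $|k_j|$ in decreasing order. If $\Omega_b\neq0$, then $\kappa_1>N$, and hence $\kappa_2\ge\kappa_1/5>N/6$.

Put $r=2+2/d$, so that $r=3$ for $d=2$ and $r=4$ for $d=1$. We claim that

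$$|\Omega_b|\lesssim|\Omega|+\kappa_r^2. \tag{4}$$

For all $k,l$ and either sign, $|b(k)\pm b(l)|\le\big||k|^2\pm|l|^2\big|$. Applying this to the two largest frequencies gives
$$|\Omega_b|\le|\Omega|+8\kappa_3^2 .$$
This is (4) for $d=2$.

For $d=1$ it remains to show $\kappa_3^2\lesssim|\Omega|+\kappa_4^2$. This is clear if the three largest frequencies enter $\Omega$ with the same sign. Otherwise call them $x,y,w$, where $x$ and $y$ enter with the same sign, and put $\xi=x+y-w$. Then $|\xi|\le3\kappa_4$, and
$$2|x-\xi|\,|y-\xi|=\big|\xi^2-(x^2+y^2-w^2)\big|\le|\Omega|+12\kappa_4^2 .$$
Since $\kappa_3\le\min(|x-\xi|,|y-\xi|)+3\kappa_4$, we obtain (4).

We also have $|\Omega_b|\le|\Omega|+nN^2$, because $0\le|k|^2-b(k)\le N^2$. So (4) holds with $\kappa_r$ replaced by $\theta=\min(\kappa_r,N)$. Finally, the $r$ largest frequencies give $\prod_jW(k_j)\gtrsim(N/K)^2(\theta/K)^{2/d}$. Therefore
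$$K^2\eta^{2/d}\prod_jW(k_j)\gtrsim N^2(\theta/N)^{2/d}\ge\theta^2. \qquad ∎$$

## 4. Proof of the Proposition

Assume that every $M\ge2N$ is good. All times below lie in $[0,T]$.

### Step 1. Bounds at fixed time

For a function $g$ on $\mathbb T^d$, let $g^\flat$ be its Fourier projection to $|k|\le N/6$, and let $g^\sharp=g-g^\flat$. Define
$$\|g\|_*=\|W\hat g\|_{\ell^2},\qquad L=(K^d\log N)^{1/2}.$$
The definition of $W$ gives

$$\|g\|_*\le\|g\|_2+K^{-1}\|\nabla g\|_2,\qquad \|g\|_*\le2\eta^{-1}\|g\|_2, \tag{5}$$

$$\|g^\sharp\|_2\lesssim\eta\|g\|_*,\qquad \|g^\flat\|_\infty\lesssim L\|g\|_* . \tag{6}$$

The last inequality follows from Cauchy–Schwarz and $\sum_{|k|\le N}W(k)^{-2}\lesssim L^2$.

Write $v=u^\flat$ and $z=u^\sharp$. The hypothesis gives $D_N\le D_{2N}\lesssim K^2$. It also gives $\sum_{|k|>M/12}|\hat u(k)|^2\lesssim M^{-2s}$ for every $M\ge2N$. Using conservation of mass, and summing over $M$ for the last bound, we obtain

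$$\|u\|_*\lesssim1,\qquad\|\nabla v\|_2\lesssim K,\qquad\|z\|_{H^\sigma}\lesssim N^{\sigma}\eta\quad(0\le\sigma<s). \tag{7}$$

For $m\in\{0,1,\dots,2p\}$ we have $H^\sigma\subset L^{m+2}$ with
$$\sigma=\frac{dm}{2(m+2)}\le\frac2{p+1}=s_d<s .$$
Hence, for these $m$,

$$\int|z|^{m+2}\lesssim\eta^2\lambda^m,\qquad\text{where }\lambda:=N^{d/2-s}\le K^{d/2}\lesssim L. \tag{8}$$

Define
$$\mu(t)=\|v(t)\|_\infty^p+\lambda^p .$$
Then

$$\|F(u)-F(v)\|_2\lesssim\eta\mu,\qquad\|F(u)\|_*\lesssim\mu . \tag{9}$$

The first bound follows from (8) and $|F(u)-F(v)|\lesssim|v|^p|z|+|z|^{p+1}$. For the second, apply the first inequality in (5) to $F(v)$, using $|\nabla F(v)|\lesssim|v|^p|\nabla v|$. Then apply the second inequality in (5) to $F(u)-F(v)$.

### Step 2. One integration by parts

Let $Q(t)=\sum_kb(k)|\hat u(t,k)|^2$. Then
$$E(u)=D_N+Q+\tfrac2n\|u\|_n^n .$$
The energy is conserved, and $\|u_0\|_n\lesssim1$ by Sobolev embedding. Hence

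$$D_N(t)\le D_N(0)+C+|Q(t)-Q(0)|. \tag{10}$$

On $\Gamma$ put
$$\Pi=\hat u(k_1)\overline{\hat u(k_2)}\cdots\hat u(k_{n-1})\overline{\hat u(k_n)}.$$
All sums below converge absolutely, since $u$ is smooth. A cyclic shift of the indices preserves $\Gamma$, conjugates $\Pi$, and changes the signs of $\Omega$ and $\Omega_b$. By (1) and this symmetry,
$$Q'=2\operatorname{Im}\sum_\Gamma b(k_n)\Pi=-\frac2n\operatorname{Im}\sum_\Gamma\Omega_b\Pi .$$

Equation (1) also gives $\Pi'=-i\Omega\Pi+\sum_j\Pi_j$. Here $\Pi_j$ is obtained from $\Pi$ by replacing $u$ with $-iF(u)$ in the $j$th factor. Therefore

$$\Omega_b\Pi=\frac{\Omega_b}{1+i\Omega}\Big(\Pi-\Pi'+\sum_{j=1}^n\Pi_j\Big). \tag{11}$$

Define
$$B_t(g)=\sum_\Gamma\frac{|\Omega_b|}{1+|\Omega|}\,|\hat g(k_1)|\prod_{j=2}^n|\hat u(t,k_j)| .$$
Sum (11) over $\Gamma$ and integrate in time. Using the cyclic symmetry for the terms $\Pi_j$, we get

$$|Q(t)-Q(0)|\lesssim B_0(u_0)+B_t(u(t))+\int_0^t\Big[B_{t'}(u(t'))+B_{t'}\big(F(u(t'))\big)\Big]dt'. \tag{12}$$

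### Step 3. The multilinear estimate

We claim that for every $\varepsilon\in(0,1)$,

$$B_t(g)\lesssim N^\varepsilon K^2\eta^{2/d}\|g\|_* . \tag{13}$$

By Lemma 2, $B_t(g)\lesssim X+K^2\eta^{2/d}Y$, where
$$X=\sum_{\Gamma'}|\hat g(k_1)|\prod_{j\ge2}|\hat u(k_j)|,\qquad Y=\sum_\Gamma\frac{|(W\hat g)(k_1)|\prod_{j\ge2}|(W\hat u)(k_j)|}{1+|\Omega|}.$$
Here $\Gamma'$ is the part of $\Gamma$ where at least two of the $|k_j|$ exceed $N/6$.

To bound $Y$, take $\delta=\varepsilon/5<s$. By (7),
$$\|\langle k\rangle^\delta W\hat u\|_{\ell^2}\lesssim N^\delta\|u\|_*+\eta^{-1}\|z\|_{H^\delta}\lesssim N^\delta .$$
Lemma 1 then gives $Y\lesssim N^\varepsilon\|g\|_*$.

To bound $X$, let $G$ and $U$ be the functions with Fourier coefficients $|\hat g|$ and $|\hat u|$. The norms in (7) depend only on the moduli of the Fourier coefficients. So $\|U^\flat\|_\infty\lesssim L$, and (8) holds with $U^\sharp$ in place of $z$. It follows that
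$$\int|U^\sharp|^2|U|^m\lesssim\eta^2L^m\qquad(m=0,1,\dots,2p).$$
On $\Gamma'$ there are two possibilities. Either $|k_1|$ and some other $|k_j|$ exceed $N/6$, or $|k_1|\le N/6$ and two of the others exceed $N/6$. By Parseval's identity, Hölder's inequality and (6),
$$
\begin{aligned}
X&\lesssim\int|G^\sharp|\,|U^\sharp|\,|U|^p+\int|G^\flat|\,|U^\sharp|^2|U|^{p-1}\\
&\lesssim\|G^\sharp\|_2\,\eta L^p+\|G^\flat\|_\infty\,\eta^2L^{p-1}\ \lesssim\ \eta^2L^p\|g\|_* .
\end{aligned}
$$
Since $L^p\lesssim N^\varepsilon K^2$ and $\eta^2\le\eta^{2/d}$, this proves (13).

Insert (13) into (12), and use $\|u\|_*\lesssim1$ and $\|F(u)\|_*\lesssim\mu$. This gives

$$|Q(t)-Q(0)|\lesssim N^\varepsilon K^2\eta^{2/d}\Big(T+\int_0^T\mu\,dt\Big). \tag{14}$$

### Step 4. Conclusion on $\mathbb T^2$

By (6)–(8), $\mu\lesssim L^2=K^2\log N$. Also $\eta K^2=N^{-\gamma_2}$. If $\varepsilon<\gamma_2-\gamma$, the right side of (14) is therefore $O(TK^2N^{-\gamma})$. Together with (10), this proves (3) for $d=2$.

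### Step 5. Conclusion on $\mathbb T$

Now let $d=1$. It suffices to prove

$$\int_0^T\mu\,dt\lesssim TK^{4/3}. \tag{15}$$

Indeed, $\eta^2K^{4/3}=N^{-\gamma_1}$, so (10) and (14) then give (3) once $\varepsilon<\gamma_1-\gamma$.

We have $\|v\|_2\lesssim1$ and $\|v_x\|_2\lesssim K$, and hence $\|v\|_\infty^2\lesssim K$. The function $v$ solves
$$iv_t+v_{xx}=|v|^4v+h,\qquad h=\big(F(u)-F(v)\big)-F(u)^\sharp .$$
By (6) and (9), $\|h\|_2\lesssim\eta\mu$.

Put $\rho=|v|^2$ and $J=2\operatorname{Im}(\bar vv_x)$. Direct differentiation gives the mass and momentum laws
$$\rho_t+J_x=2\operatorname{Im}(\bar vh),$$
$$J_t+\Big(4|v_x|^2-\rho_{xx}+\tfrac43\rho^3+2\operatorname{Re}(\bar vh)\Big)_x=4\operatorname{Re}(\bar hv_x).$$

Let $\partial^{-1}f$ be the mean-zero primitive of $f-\int f$, so that $\|\partial^{-1}f\|_\infty\lesssim\|f\|_1$. Put $\phi=\partial^{-1}\rho$ and $\rho_0(t)=\int\rho$. Then
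$$\phi_x=\rho-\rho_0,\qquad \phi_t=-J+\int J+2\,\partial^{-1}\operatorname{Im}(\bar vh).$$
Integration by parts in $x$ gives

$$
\begin{aligned}
\frac d{dt}\int\phi J={}&\int\rho_x^2+\int\big(4\rho|v_x|^2-J^2\big)+\frac43\int\rho^4+\Big(\int J\Big)^2\\
&-\rho_0\int\Big(4|v_x|^2+\frac43\rho^3\Big)+\mathcal R,
\end{aligned} \tag{16}
$$

where
$$\mathcal R=2\int J\,\partial^{-1}\operatorname{Im}(\bar vh)+2\int(\rho-\rho_0)\operatorname{Re}(\bar vh)+4\int\phi\operatorname{Re}(\bar hv_x).$$

The first four terms on the right of (16) are nonnegative, because $J^2\le4\rho|v_x|^2$. The fifth is $O(K^2)$. We also have $\|\phi\|_\infty\lesssim1$ and $\|J\|_1+\|\rho\|_\infty+\|v_x\|_2\lesssim K$, so
$$\Big|\int\phi J\Big|\lesssim K,\qquad|\mathcal R|\lesssim K\|h\|_2\lesssim K\eta\,\mu .$$
Since $s\ge1/4$, we have $K\eta=\lambda^2=N^{1-2s}\le K^{2/3}$. Integrating (16) in time therefore yields

$$\int_0^T\!\!\int\rho_x^2\lesssim TK^2+K^{2/3}\int_0^T\mu\,dt. \tag{17}$$

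The fundamental theorem of calculus and Cauchy–Schwarz give
$$\|v\|_\infty^3=\max\rho^{3/2}\lesssim\rho_0^{3/2}+\int\rho^{1/2}|\rho_x|\lesssim1+\|\rho_x\|_2 .$$
Thus $\mu^{3/2}\lesssim\|v\|_\infty^6+\lambda^6\lesssim\|\rho_x\|_2^2+K^2$. By (17),
$$\int_0^T\mu^{3/2}dt\lesssim TK^2+K^{2/3}\int_0^T\mu\,dt .$$
Young's inequality gives $K^{2/3}\mu\le c\,\mu^{3/2}+C_cK^2$ for every $c>0$, so the last term can be absorbed. Hence $\int_0^T\mu^{3/2}dt\lesssim TK^2$, and Hölder's inequality gives (15).

This completes the proof of the Proposition, and hence of the Theorem. ∎
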